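\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\bfa}{\mathbf{a}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frob}{Frob}

\begin{document}
\title[The Fricke involution on component groups]{The Fricke involution and the Hecke action on the component groups of modular Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q\geq 5$ be a prime not dividing $N$. Kim and Yoo determined how the Hecke operators at the primes dividing $Nq$ act on the component group of $J_0(Nq)$ at $q$. We give a short proof of their theorems. The main point is that the Fricke involution acts on this group by $-1$. The value of $T_\ell$ for every prime $\ell\neq q$ follows formally, with no need to study correspondences in characteristic $q$.
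\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a prime $q\geq 5$. For a positive integer $N$ prime to $q$, write $\Phi_q(Nq)$ for the group of geometric components of the fiber at $q$ of the N\'eron model of $J_0(Nq)$. Ribet \cite{R88,R90} showed that $T_\ell=\ell+1$ on this group for primes $\ell\nmid Nq$, and Edixhoven \cite{Ed91} extended this to levels divisible by higher powers of $q$. The operators at the primes dividing $Nq$ were computed by Kim and Yoo \cite{KY18}; see \cite{JRS} for related computations for generalized Jacobians. In this article we derive the theorems of Kim and Yoo from the action of the Atkin--Lehner involutions on the dual graph of $X_0(Nq)$.

A small example suggests the method. We have $\Phi_5(35)\simeq\Z/8\Z\oplus\Z/3\Z$, and $T_5$ acts on the two summands with opposite signs. The Fricke involution $w_{35}$ is simpler. It is the hyperelliptic involution of $X_0(35)$ \cite{Ogg74}, so it acts by $-1$. Few modular curves are hyperelliptic, but we will see that on the component group the Fricke involution is always $-1$.

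We now state the results. The first is \cite[Theorem 1.1]{KY18}, together with Ribet's theorem, which has the same proof.

\begin{thm}\label{thm:Tp}
Let $p\neq q$ be a prime. On $\Phi_q(Nq)$ we have $T_p=p$ if $p\mid N$, and $T_p=p+1$ if $p\nmid N$.
\end{thm}

As in \cite{R88,Ed91,KY18}, the reason is that the two degeneracy maps agree on component groups. Kim and Yoo prove this by describing both maps on supersingular divisors, passing through the monodromy pairing, and following the points with extra automorphisms from level $Np$ to level $N$. We use instead that one degeneracy map is the other composed with a Fricke involution on each side, so that two signs cancel. The same pattern is known for the Shimura subgroup, on which the Fricke involution is also $-1$ and $T_p$ acts by the same scalars; see Mazur \cite[II, \S11]{M77} and Ling--Oesterl\'e \cite{LO91}. We know of no earlier use of it for component groups of general level.

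The result on $T_q$ needs some notation. Let $\nu$ be the number of primes $p\geq5$ dividing $N$. Put $u=1$ if $q\equiv-1\pmod 4$, $4\nmid N$, and no prime factor of $N$ is $\equiv-1\pmod 4$; otherwise put $u=0$. Put $v=1$ if $q\equiv-1\pmod 3$, $9\nmid N$, and no prime factor of $N$ is $\equiv-1\pmod 3$; otherwise put $v=0$. Let $\Phi\subset\Phi_q(Nq)$ be generated by the class of $(0)-(\infty)$. The following is \cite[Theorem 1.2]{KY18}, together with the decomposition to which it refers. The group structure goes back to Mazur--Rapoport \cite[Appendix]{M77} and Edixhoven \cite[\S4.4.1]{Ed91}, and is reproved here.

\begin{thm}\label{thm:Tq}
The operator $T_q$ is the identity on $\Phi$. If $(u,v)=(0,0)$ or $\nu=0$, then $\Phi_q(Nq)=\Phi$. Otherwise
\[
\Phi_q(Nq)=\Phi'\oplus\bfA\oplus\bfB,\qquad
\bfA\simeq(\Z/2\Z)^{u(2^\nu-2)},\qquad
\bfB\simeq(\Z/3\Z)^{v(2^\nu-1)},
\]
where $\Phi'$ is cyclic and contains $\Phi$ with index $2^u$, and the following hold.
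\begin{enumerate}
\item If $v=1$, then $\bfB=\bigoplus_{i=1}^{2^\nu-1}B_i$, where $B_i$ has order $3$ and $T_q=(-1)^i$ on $B_i$.
\item If $u=1$, then $\bfA$ has a basis $\bfa_1,\dots,\bfa_{2^\nu-2}$ over $\F_2$ such that
\[
T_q\bfa_{2k-1}=\bfa_{2k-1}+\bfa_{2k},\qquad T_q\bfa_{2k}=\bfa_{2k}\qquad(1\leq k\leq 2^{\nu-1}-2).
\]
\end{enumerate}
\end{thm}

The proof works modulo $\Phi$, where only two permutation modules, each divided by its constants, remain. This replaces the four separate computations of \cite[\S4]{KY18}. Proposition \ref{prop:rest} gives $T_q$ on the generators not covered by the theorem. No result of \cite{KY18} is used in the proofs.

\section{Supersingular points with extra automorphisms}\label{sec:ss}

Let $\Sigma$ be the set of supersingular points of $X_0(N)(\overline{\F}_q)$. These are the isomorphism classes of pairs $s=(E,C)$, with $E$ a supersingular elliptic curve and $C\subset E$ cyclic of order $N$. Put $e(s)=\frac12\#\Aut(s)$, which lies in $\{1,2,3\}$ because $q\geq5$, and let $\Sigma_{2e}=\{s:e(s)=e\}$. The classical count of elliptic points \cite[\S4.2, Lemme 1]{Ed91}, needed only for Theorem \ref{thm:Tq}, reads
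\begin{equation}\label{eq:count}
\#\Sigma_4=2^\nu u,\qquad \#\Sigma_6=2^\nu v.
\end{equation}
The set $\Sigma$ carries two involutions that preserve $e$, namely
\[
w_N(E,C)=(E/C,E[N]/C)\qquad\text{and}\qquad\Frob(E,C)=(E^{(q)},C^{(q)}).
\]

\begin{lem}\label{lem:key}
Let $s\in\Sigma$ with $e(s)>1$. Then $w_N(s)=\Frob(s)$. If $\nu\geq1$, then also $\Frob(s)\neq s$.
\end{lem}

\begin{proof}
Write $s=(E,C)$ and $e=e(s)$. We may take $E$ to be $y^2=x^3+x$ if $e=2$, and $y^2=x^3+1$ if $e=3$. Then $\Aut(E)=\Aut(s)$ is generated by $\sigma(x,y)=(\zeta^2x,\zeta^3y)$, where $\zeta$ is a primitive $2e$-th root of unity. As $E$ is supersingular, $q\equiv-1\pmod{2e}$ \cite[V, Examples 4.4 and 4.5]{Si86}. So $\pi(x,y)=(x^q,y^q)$ satisfies $\pi\sigma=\sigma^q\pi=\sigma^{-1}\pi$. Hence
\begin{equation}\label{eq:conj}
\pi\gamma=\bar\gamma\pi\qquad\text{for all }\gamma\in R:=\Z[\sigma],
\end{equation}
where the complex conjugate $\bar\gamma$ is also the dual of $\gamma$. Note that $\pi$ is bijective on points and that $\Frob(s)=(E,\pi C)$.

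The ring $R$ is that of the Gaussian or Eisenstein integers, so the kernel of the surjection $R\to\End(C)=\Z/N\Z$ has a generator $\gamma$. Since $\gamma$ kills $C$ and $\deg\gamma=\#(R/\gamma R)=N$, we have $C=\ker\gamma$. Therefore $w_N(s)=(E,\ker\bar\gamma)$. By \eqref{eq:conj}, $\bar\gamma$ kills $\pi C$, which has order $N=\deg\bar\gamma$. Thus $\ker\bar\gamma=\pi C$, which is the first claim.

Suppose that $\Frob(s)=s$. Every automorphism of $E$ preserves $C$, so $\pi C=C$. Automorphisms of a cyclic group commute, so \eqref{eq:conj} shows that $\sigma-\bar\sigma$ kills $C$. This isogeny has degree $4$ or $3$. Hence $N\leq4$ and $\nu=0$.
\end{proof}

\begin{rem}
The use of principal ideals of $\Z[\sigma]$ is due to Ribet \cite[\S2]{R88}. Relation \eqref{eq:conj} and the second claim occur in \cite[Proposition 2.6]{KY18} and its proof, where the claim is deduced from a classification of $\sigma$-stable subgroups. The remark following that proposition suggests comparing Frobenius with an involution of Atkin--Lehner type. Supersingular fixed points of Atkin--Lehner involutions are studied for other purposes in \cite{Xue09,ADK26,BW26}.
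\end{rem}

\section{The action of $T_p$ on the component group}\label{sec:Tp}

We recall three standard facts about $X_0(Nq)$ over $W(\overline{\F}_q)$.

\begin{enumerate}
\item[(a)] The special fiber of the Deligne--Rapoport model consists of two copies of $X_0(N)$ crossing at the points of $\Sigma$. The first copy parametrizes triples $(E,C,\ker(E\to E^{(q)}))$, and the model has local equation $xy=q^{e(s)}$ at $s$ \cite[VI, Th\'eor\`eme 6.9]{DR73}. So the dual graph $\Gamma$ has two vertices, joined by an edge of length $e(s)$ for each $s\in\Sigma$.
\item[(b)] The Atkin--Lehner involutions $w_N$ and $w_q$ extend to this model through their modular definitions. The first preserves each component and acts on $\Sigma$ as in Section \ref{sec:ss}. The second exchanges the components and acts on $\Sigma$ by $\Frob$ \cite[Proposition 3.8]{R90}.
\item[(c)] The group $\Phi_q(Nq)$ is the cokernel of the map $H_1(\Gamma,\Z)\to H^1(\Gamma,\Z)$ given by the pairing $\langle s,t\rangle=e(s)\delta_{st}$ on edges \cite[11.5 and 12.5]{Gro72}, \cite[\S2]{R90}. This identification is canonical, so it respects automorphisms of the model.
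\end{enumerate}

Orient all edges from the first vertex to the second, and let $\Psi_s\in\Phi_q(Nq)$ be the class of the cochain dual to $s$. The cycles are spanned by the differences $s-t$, and the coboundaries are the constant cochains. By (c), $\Phi_q(Nq)$ is therefore the abelian group with generators $c$ and $\Psi_s$ $(s\in\Sigma)$ and relations
\begin{equation}\label{eq:pres}
e(s)\Psi_s=c\quad(s\in\Sigma),\qquad\sum_{s\in\Sigma}\Psi_s=0.
\end{equation}
The cusps $0$ and $\infty$ reduce to smooth points of different components, so the class of $(0)-(\infty)$ is $\pm c$ and $\Phi=\langle c\rangle$ (cf.\ \cite[Appendix]{M77}). By (b), $w_N$ preserves the orientation of the edges and $w_q$ reverses it. Thus
\begin{equation}\label{eq:AL}
w_N\Psi_s=\Psi_{w_N(s)},\qquad w_q\Psi_s=-\Psi_{\Frob(s)}.
\end{equation}

\begin{prop}\label{prop:fricke}
For every $N$ prime to $q$, the Fricke involution $w_{Nq}=w_qw_N$ acts on $\Phi_q(Nq)$ by $-1$.
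\end{prop}

\begin{proof}
By \eqref{eq:AL}, $w_{Nq}\Psi_s=-\Psi_t$ with $t=\Frob(w_N(s))$. If $e(s)=1$, then $e(t)=1$ and $\Psi_t=c=\Psi_s$. If $e(s)>1$, then $t=s$ by Lemma \ref{lem:key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Tp}]
Let $\alpha,\beta\colon X_0(Npq)\to X_0(Nq)$ be the degeneracy maps, given on the upper half plane by $\tau\mapsto\tau$ and $\tau\mapsto p\tau$. The Fricke involution of level $M$ is $\tau\mapsto-1/(M\tau)$, so $\beta=w_{Nq}\circ\alpha\circ w_{Npq}$. Hence, on $J_0(Nq)$,
\[
T_p=\beta_*\alpha^*=w_{Nq}\,\alpha_*\,w_{Npq}\,\alpha^*.
\]
By the N\'eron mapping property, the component group at $q$ is an additive functor on abelian varieties over $\Q$. Proposition \ref{prop:fricke}, applied to $N$ and to $Np$, shows that $T_p$ acts on $\Phi_q(Nq)$ as $\alpha_*\alpha^*=\deg\alpha$. This degree is $p$ if $p\mid N$, and $p+1$ otherwise.
\end{proof}

The same argument applies to the transposed operator $\alpha_*\beta^*$, so the theorem holds with either convention for $T_p$.

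\section{The action of $T_q$ on the component group}\label{sec:Tq}

The endomorphism $T_q+w_q$ of $J_0(Nq)$ factors through $J_0(N)$ \cite[proof of Proposition 3.7]{R90}, which has good reduction at $q$. So it vanishes on $\Phi_q(Nq)$, and \eqref{eq:AL} gives the familiar formulas
\begin{equation}\label{eq:Tq}
T_q\Psi_s=\Psi_{\Frob(s)},\qquad T_qc=c.
\end{equation}
Let $m=2^u3^v$, the least common multiple of the $e(s)$, and put $h=\sum_{s\in\Sigma}m/e(s)$. For $e=2,3$, let $V_e$ be the space of functions $\Sigma_{2e}\to\F_e$ modulo the constant functions.

\begin{lem}\label{lem:quot}
The group $\Phi$ has order $h$, and $\Phi_q(Nq)/\Phi\simeq V_2\oplus V_3$, with $T_q$ acting through $\Frob$.
\end{lem}

\begin{proof}
Consider a combination $\sum_s n_s(c-e(s)\Psi_s)+n\sum_s\Psi_s$ of the relators in \eqref{eq:pres}. It involves no $\Psi_s$ exactly when $n_se(s)=n$ for all $s$. This is possible exactly when $m\mid n$, and the combination is then $(n/m)hc$. So $c$ has order $h$.

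Setting $c=0$ in \eqref{eq:pres} leaves $\F_2^{\Sigma_4}\oplus\F_3^{\Sigma_6}$ modulo the pair of constant functions $(1,1)$. As $2$ and $3$ are coprime, this quotient is $V_2\oplus V_3$. The action of $T_q$ is given by \eqref{eq:Tq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Tq}]
By \eqref{eq:Tq}, $T_q$ is the identity on $\Phi$. If $(u,v)=(0,0)$ or $\nu=0$, then $\Sigma_4$ and $\Sigma_6$ have at most one element each, so $V_2=V_3=0$ and $\Phi_q(Nq)=\Phi$. Now let $\nu\geq1$ and put $r=2^{\nu-1}$. By \eqref{eq:count} and Lemma \ref{lem:key}, each of $\Sigma_4$ and $\Sigma_6$ is either empty or a union of $r$ Frobenius orbits of size two.

\smallskip
\emph{The subgroup $\bfB$.} If $v=0$, put $\bfB=0$. If $v=1$, let $\bfB$ be the Sylow $3$-subgroup of $\Phi_q(Nq)$. In this case $h\equiv 2^u\,\#\Sigma_6\not\equiv0\pmod3$, so $\bfB$ maps isomorphically onto $V_3$. Each orbit in $\Sigma_6$ contributes the eigenvalues $1$ and $-1$ to $\F_3^{\Sigma_6}$, and the constants have eigenvalue $1$. So $T_q$ is diagonalizable on $\bfB$, with $-1$ occurring $r$ times and $1$ occurring $r-1$ times. This proves (1).

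For either value of $v$ we have $\Phi_q(Nq)/(\Phi\oplus\bfB)\simeq V_2$. If $u=0$, we finish by taking $\Phi'=\Phi$ and $\bfA=0$.

\smallskip
\emph{The subgroups $\Phi'$ and $\bfA$.} Let $u=1$. Choose representatives $s_1,\dots,s_r$ of the orbits in $\Sigma_4$, and put
\[
x_k=\Psi_{s_k},\qquad d_k=T_qx_k-x_k.
\]
Then $2x_k=c$, $2d_k=0$ and $T_qd_k=-d_k=d_k$. The $\F_2$-space $V_2$ is generated by the images of the $x_k$ and $d_k$, subject to the single relation $d_1+\dots+d_r=0$. In particular $x_r\notin\Phi$, so $\Phi':=\langle x_r\rangle$ contains $\Phi$ with index $2$. It meets $\bfB$ trivially, and
\[
U:=\Phi_q(Nq)/(\Phi'\oplus\bfB)\simeq V_2/\langle x_r\rangle
\]
has dimension $2r-2$. If $r=1$, we finish by taking $\bfA=0$. Otherwise $r$ is even, and we let $\bfA$ be generated by
\[
\bfa_{2k-1}=x_k-x_r\quad(1\leq k\leq r-1),\qquad
\bfa_{2k}=d_k-d_r\quad(1\leq k\leq r-2),\qquad
\bfa_{2r-2}=d_{r-1}.
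\]
These elements span $U$. Indeed, the quotient of $U$ by them is generated by $d_r$, and there the relation $\sum d_k=0$ becomes $(r-1)d_r=0$ with $r-1$ odd. The $\bfa_i$ are $2r-2$ in number and are killed by $2$. So they form a basis of $\bfA$, and $\bfA$ maps isomorphically onto $U$. Thus $\Phi_q(Nq)=\Phi'\oplus\bfA\oplus\bfB$. Finally, (2) follows from $T_qx_k=x_k+d_k$ and $T_qd_k=d_k$.
\end{proof}

When $u=1$ and $\nu\geq 1$, at most three generators are not covered by Theorem \ref{thm:Tq}. One more relation handles them.

\begin{prop}\label{prop:rest}
Let $u=1$ and $\nu\geq1$, and keep the notation above. Then
\[
T_qx_r=(1+h)x_r+\sum_{k=1}^{r-1}\bfa_{2k}.
\]
If $\nu\geq2$, then also
\[
T_q\bfa_{2r-3}=hx_r+\bfa_{2r-3}+\sum_{k=1}^{r-2}\bfa_{2k},\qquad T_q\bfa_{2r-2}=\bfa_{2r-2}.
\]
\end{prop}

\begin{proof}
Multiply $\sum_s\Psi_s=0$ by the odd number $m/2$. A point $s\notin\Sigma_4$ contributes $(m/e(s))x_r$, and the orbit of $s_k$ contributes $(m/2)(2x_k+d_k)=mx_r+d_k$. So $hx_r+d_1+\dots+d_r=0$. As $2d_r=0$ and $r$ is $1$ or even, this says
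\[
d_r=hx_r+\sum_{k=1}^{r-1}\bfa_{2k}.
\]
Substitute this in $T_qx_r=x_r+d_r$ and in $T_q\bfa_{2r-3}=\bfa_{2r-3}+\bfa_{2r-2}+d_r$. The last formula is $T_qd_{r-1}=d_{r-1}$.
\end{proof}

\begin{rem}
The $\bfa_i$ were chosen to be the generators $\mathbf{u}_i$ of Kim and Yoo. Eichler's mass formula, which the proofs did not need, gives
\[
h=2^u3^v\,\frac{q-1}{12}\,N\prod_{p\mid N}(1+p^{-1}).
\]
With this value, Proposition \ref{prop:rest} yields the formulas of \cite[Propositions 4.3 and 4.4]{KY18}.
\end{rem}

\begin{thebibliography}{ADK26}

\bibitem[ADK26]{ADK26} N. Ad\v{z}aga, M. Derickx and T. Keller, \emph{Semi-stable models, local heights and quadratic Chabauty for $X_0(N)^*$}, arXiv:2609.40207.

\bibitem[BW26]{BW26} L. Beneish and B. Wen, \emph{Atkin--Lehner quotients of modular curves at primes of bad reduction}, arXiv:2609.39725.

\bibitem[DR73]{DR73} P. Deligne and M. Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, in Modular functions of one variable II, Lecture Notes in Math. 349, Springer, 1973, 143--316.

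\bibitem[Ed91]{Ed91} B. Edixhoven, \emph{L'action de l'alg\`ebre de Hecke sur les groupes de composantes des jacobiennes des courbes modulaires est ``Eisenstein''}, Ast\'erisque 196--197 (1991), 159--170.

\bibitem[Gro72]{Gro72} A. Grothendieck, \emph{Mod\`eles de N\'eron et monodromie}, SGA 7 I, Expos\'e IX, Lecture Notes in Math. 288, Springer, 1972.

\bibitem[JRS]{JRS} B. W. Jordan, K. A. Ribet and A. J. Scholl, \emph{Modular curves and N\'eron models of generalized Jacobians}, arXiv:2207.13203.

\bibitem[KY18]{KY18} T. Kim and H. Yoo, \emph{The action of the Hecke operators on the component groups of modular Jacobian varieties}, Pacific J. Math. 296 (2018), no. 2, 341--355. Statements are numbered as in arXiv:1710.06095.

\bibitem[LO91]{LO91} S. Ling and J. Oesterl\'e, \emph{The Shimura subgroup of $J_0(N)$}, Ast\'erisque 196--197 (1991), 171--203.

\bibitem[M77]{M77} B. Mazur, \emph{Modular curves and the Eisenstein ideal}, with an appendix by B. Mazur and M. Rapoport, Publ. Math. IH\'ES 47 (1977), 33--186.

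\bibitem[Ogg74]{Ogg74} A. Ogg, \emph{Hyperelliptic modular curves}, Bull. Soc. Math. France 102 (1974), 449--462.

\bibitem[R88]{R88} K. A. Ribet, \emph{On the component groups and the Shimura subgroup of $J_0(N)$}, S\'em. Th\'eor. Nombres Bordeaux (1987--88), Expos\'e 6.

\bibitem[R90]{R90} K. A. Ribet, \emph{On modular representations of $\mathrm{Gal}(\overline{\Q}/\Q)$ arising from modular forms}, Invent. Math. 100 (1990), 431--476.

\bibitem[Si86]{Si86} J. H. Silverman, \emph{The arithmetic of elliptic curves}, Graduate Texts in Math. 106, Springer, 1986.

\bibitem[Xue09]{Xue09} H. Xue, \emph{Minimal resolution of Atkin--Lehner quotients of $X_0(N)$}, J. Number Theory 129 (2009), 2072--2092.

\end{thebibliography}
\end{document}
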